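\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbf{C}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\nT}{\mathbf{T}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Vtx}{Vert}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ddiv}{div}

\title{Double point divisors and Chow forms of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Bo Ilic, Yonghwa Cho and Jinhyung Park showed that the double point divisors of the outer projections of a smooth projective variety span a very ample linear system, unless the variety is a Roth variety. We give a short proof of their theorem. The value of a double point section at a point, viewed as a function of the center of projection, is a power of the Chow form of the cone over the variety from that point. The theorem follows by differentiating the statement that the point is a vertex of this cone. The same argument determines which tangent directions are separated on a Roth variety.
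\end{abstract}

\maketitle

\section{Introduction}

Let $X \subseteq \nP^r$ be a smooth, irreducible, non-degenerate complex projective variety of dimension $n\geq 1$, degree $d$, and codimension $e \geq 2$, with hyperplane class $H$. This notation is fixed for the whole paper. A linear subspace $\Lambda \subseteq \nP^r$ of dimension $e-2$ is an \emph{admissible center} if it is disjoint from $X$ and the projection
$$
\pi_{\Lambda,X} \colon X \longrightarrow \overline{X} \subseteq \nP^{n+1}
$$
is birational onto its image. The conductor of $\pi_{\Lambda,X}$ then defines an effective divisor $D_{\out}(\pi_{\Lambda,X})$ in the class
$$
D_{\out} := -K_X + (d-n-2)H
$$
of the \emph{double point divisor from outer projection}. Such divisors, and the sections defining them, are called \emph{geometric}. As in \cite{CP}, we write $S_{\out} \subseteq H^0(X,D_{\out})$ for the set of geometric sections and $V_{\out}$ for its span.

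\medskip

The system $|V_{\out}|$ has no base points by Mumford \cite[Technical Appendix 4]{BM}. Ilic \cite[Theorem 4.2]{Il} found that it separates points unless $X$ is a Roth variety (see Subsection \ref{subsec:roth}), and he raised the problem of separating tangent directions \cite[Remark 5.8]{Il}. Cho and Park solved this problem in \cite[Theorem 1.1]{CP}. Their answer for $S_{\out}$ involves the \emph{inner Segre locus}
$$
\sC(X) := \{ x \in X \mid \length (X \cap \langle x,y \rangle) \geq 3 \text{ for general } y \in X \},
$$
which was studied by Noma \cite{N}.

\medskip

Our purpose is to give a short proof of the theorem of Cho and Park. Let $L$ be a projective tangent line to $X$ at $x$. A set of sections \emph{separates $L$ at $x$} if one of its members vanishes at $x$ and has nonzero derivative there in the direction of $L$. We call a line $L$ \emph{contracted} if $L \subseteq X$ and $D_{\out}.L=0$. By Ilic's theorem, only Roth varieties contain contracted lines.

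\begin{theorem}\label{thm:main}
Let $x \in X$ be a point, and $L$ be a projective tangent line to $X$ at $x$.
\begin{enumerate}
\item $S_{\out}$ separates $L$ at $x$ if and only if $x \notin \sC(X)$ and $L$ is not contracted.
\item $V_{\out}$ separates $L$ at $x$ if and only if $L$ is not contracted. It separates $x$ from another point $y \in X$ if and only if the line $\langle x,y \rangle$ is not contracted.
\end{enumerate}
In particular, suppose that $X$ is not a Roth variety. Then $S_{\out}$ separates the tangent directions at $x$ exactly when $x \notin \sC(X)$, the space $V_{\out}$ separates all tangent directions, and both $|V_{\out}|$ and $D_{\out}$ are very ample.
\end{theorem}

In \cite[Theorem 1.1]{CP} the assertions on tangent directions are stated for all $X$, with no mention of contracted lines. This exception is necessary: without it, both assertions fail for the cubic scroll in $\nP^4$ (Example \ref{ex:scroll}). Theorem \ref{thm:main} recovers those assertions for every line that is not contracted, on Roth varieties as well. The very ampleness statement of \cite{CP} is unaffected.

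\medskip

In \cite{CP}, part (1) is obtained by constructing special centers and resolving a plane curve. Part (2) is reduced to possibly reducible space curves, and is then settled by a long analysis of Hessians, osculating planes, and inflection points. We instead fix the point and let the center vary. Suitably normalized, the value at $x$ of a geometric section is a polynomial $F$ in a basis of the center. This polynomial is a power of the Chow form of the cone $C_x$ over $X$ from $x$. Since $x$ is a vertex of $C_x$, we have $\partial_\xi F=0$ for a vector $\xi$ representing $x$. Moving $\xi$ with velocity $v$ gives
$$
\partial_\xi \dot F = -\partial_v F.
$$
If $V_{\out}$ does not separate the tangent line $L$ spanned by $\xi$ and $v$, then $\dot F$ is a multiple of $F$. The left side then vanishes, so every point of $L$ is a vertex of $C_x$. Bertini's theorem shows that such a line is contracted. Part (1) comes from the same identity, because $x \in \sC(X)$ exactly when $F$ is a proper power.

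\medskip

Several ingredients come from earlier work. We start, as Cho and Park do, from Mumford's formula \eqref{eq:mumford}. That the Chow form of $X$ supplies the equations of all its projections to hypersurfaces is classical. Comparing the cones $C_x$ in order to separate points is Ilic's method \cite[Section 2]{Il}, and the smooth curve section in Lemma \ref{lem:line} also appears in \cite[Corollary 3.2]{CP}. What we add is the description of $F$ as a Chow form and the differentiation above. We use no result of \cite{CP}. Ilic's classification serves only to pass from contracted lines to Roth varieties in the last assertion of the theorem.

\medskip

Section \ref{sec:prelim} recalls the standard facts that we need. In Section \ref{sec:chow} we express the geometric sections through Chow forms, and in Section \ref{sec:proof} we deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

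We regard $\nP^r$ as the space of lines in $W:=\nC^{r+1}$, and write $\widehat Z \subseteq W$ for the affine cone over a subvariety $Z \subseteq \nP^r$.

\subsection{Cones and the inner Segre locus}\label{subsec:cones}
A point $[w]$ is a \emph{vertex} of $Z$ if $\widehat Z+\nC w=\widehat Z$. The vertices form a linear subspace $\Vtx(Z) \subseteq Z$. For $x=[\xi] \in X$, let $C_x$ be the cone over $X$ from $x$, so that $\widehat C_x$ is the closure of $\widehat X+\nC\xi$. It is irreducible, contains $X$ and the projective tangent space $\nT_xX$, and has $x$ as a vertex.

Being smooth and not linear, $X$ has no vertex. Hence $C_x$ has dimension $n+1$ and codimension $e-1$, and the projection of $X$ from $x$ is generically finite onto its image. Let $\mu_x$ be its degree. A general secant line through $x$ meets $X$ in $\mu_x+1$ reduced points. A general linear space of codimension $n$ through $x$ meets $X$ in $d-1$ further points, and meets $C_x$ in $\deg C_x$ such lines. Therefore
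\begin{equation}\label{eq:mu}
\mu_x \deg C_x=d-1, \qquad\text{and}\qquad x \in \sC(X) \iff \mu_x \geq 2.
\end{equation}

\subsection{Chow forms}
Let $Z \subseteq \nP^r$ be an irreducible variety of codimension $c \geq 1$. Consider the tuples $(p_1,\dots,p_c) \in W^c$ such that some nontrivial linear combination of the $p_i$ lies in $\widehat Z$. They form an irreducible hypersurface. Its reduced equation $R_Z$, the \emph{Chow form} of $Z$, is homogeneous of degree $\deg Z$ in each $p_i$ (see \cite[Chapter 3, Section 2]{GKZ}). A general $(c-1)$-plane through a point outside $Z$ misses $Z$, so
\begin{equation}\label{eq:recover}
z \in \widehat Z \iff R_Z(z,p_2,\dots,p_c)=0 \ \text{ for all } p_2,\dots,p_c \in W.
\end{equation}
For a polynomial in one or several vector variables, $\partial_w$ denotes the derivative in the direction $w \in W$ with respect to the \emph{first} variable.

\begin{lemma}\label{lem:vertex}
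A point $[w]$ is a vertex of $Z$ if and only if $\partial_wR_Z=0$.
\end{lemma}

\begin{proof}
If $[w]$ is a vertex, then the zero set of $R_Z$ is stable under $p_1 \mapsto p_1+tw$. Thus the polynomial $t \mapsto R_Z(p_1+tw,p_2,\dots,p_c)$ either is zero or has no root, and in both cases it is constant. Conversely, if $R_Z$ is invariant under these translations, then so is $\widehat Z$ by \eqref{eq:recover}.
\end{proof}

\subsection{Double point divisors from outer projection}\label{subsec:dp}
We need two basic facts, for which we refer to \cite[Technical Appendix 4]{BM} and \cite[Section 2]{Il}. First, an $(e-2)$-plane $\Lambda$ that misses some $C_x$ is admissible, and for every admissible $\Lambda$ we have
\begin{equation}\label{eq:support}
\Supp D_{\out}(\pi_{\Lambda,X})=\{x \in X \mid \Lambda \cap C_x \neq \varnothing\}.
\end{equation}
Second, let $\Lambda$ be admissible, and let $f$ be the reduced equation of $\overline X$, viewed as a form of degree $d$ on $W$. Take a general $w \in W$ and put $\Lambda':=\langle \Lambda,[w]\rangle$. Then \emph{Mumford's formula} reads
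\begin{equation}\label{eq:mumford}
\ddiv\big(\partial_wf|_X\big)=D_{\out}(\pi_{\Lambda,X})+\Ram(\pi_{\Lambda',X}),
\end{equation}
where the last term is the ramification divisor of the projection $X \to \nP^n$ from $\Lambda'$. This is adjunction in coordinates: the pullback to $X$ of the local generator $dz_1\wedge\dots\wedge dz_n/(\partial f/\partial z_{n+1})$ of $\omega_{\overline X}$ has divisor $-D_{\out}(\pi_{\Lambda,X})$.

\subsection{Roth varieties}\label{subsec:roth}
Let $S$ be an $(n+1)$-dimensional rational normal scroll of type $(0,0,a_1,\dots,a_{n-1})$ with all $a_i \geq 1$, and let $\ell$ be its vertex line. Ilic calls a smooth non-degenerate $n$-fold $X$ of codimension at least two a \emph{Roth variety} if $\ell \subseteq X \subseteq S$ for such a scroll. Like \cite{CP}, we also include the isomorphic projections of these varieties. With this convention, \cite[Theorem 4.2]{Il} says that $D_{\out}$ is ample if and only if $X$ is not a Roth variety. In particular, a variety with a contracted line is a Roth variety.

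\section{Geometric sections as Chow forms}\label{sec:chow}

Call $p=(p_1,\dots,p_{e-1}) \in W^{e-1}$ \emph{admissible} if it is a basis of $\widehat\Lambda$ for an admissible center $\Lambda$. Every $p$ with $R_{C_x}(p) \neq 0$ for some $x$ is admissible, so the admissible tuples are dense.

\begin{proposition}\label{prop:chow}
There are sections $s_p \in H^0(X,D_{\out})$, indexed by $p \in W^{e-1}$, with the following properties. In a local trivialization of $\sO_X(D_{\out})$, write $F_x(p):=s_p(x)$.
\begin{enumerate}
\item $F_x(p)$ is a polynomial in $p$, homogeneous of degree $d-1$ in each $p_i$, whose coefficients are holomorphic in $x$.
\item If $p$ is admissible and spans $\Lambda$, then $\ddiv(s_p)=D_{\out}(\pi_{\Lambda,X})$.
\item For every $x \in X$, the polynomial $F_x$ is a nonzero constant multiple of $R_{C_x}^{\,\mu_x}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a chart $U \subseteq X$ with coordinates $u_1,\dots,u_n$ and a holomorphic lift $\xi \colon U \to \widehat X \setminus\{0\}$. The vector $\xi$ and its derivatives $\xi_i:=\partial \xi/\partial u_i$ form a basis of $\widehat{\nT}_xX$ at each $x \in U$. For $(x,p) \in U \times W^{e-1}$, consider the two linear forms on $W$
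$$
A(w):=(\partial_wR_X)(\xi,p_1,\dots,p_{e-1}), \qquad B(w):=\det(\xi,\xi_1,\dots,\xi_n,w,p_1,\dots,p_{e-1}).
$$
The polynomial $R_X(\,\cdot\,,p)$ vanishes on $\widehat X+\sum_i \nC p_i$, so $A$ vanishes on $\widehat{\nT}_xX+\sum_i \nC p_i$. If the $p_i$ are independent modulo $\widehat{\nT}_xX$, then this subspace is the hyperplane $\ker B$. Hence
\begin{equation}\label{eq:AB}
A=F_x(p)\,B
\end{equation}
for a unique number $F_x(p)$, which depends holomorphically on $(x,p)$. The remaining pairs $(x,p)$ form an analytic subset of codimension two, as do the $e\times(e-1)$ matrices of non-maximal rank. By Hartogs' theorem, $F_x(p)$ extends to $U \times W^{e-1}$, and \eqref{eq:AB} holds everywhere. It is homogeneous of degree $d-1$ in each $p_i$, and is therefore a polynomial in $p$.

Replacing $\xi$ by $g\xi$ multiplies $A$ by $g^{d-1}$ and $B$ by $g^{n+1}$, while a change of coordinates multiplies $B$ by the Jacobian. So the expressions $F_x(p)\,\frac{\partial}{\partial u_1}\wedge\dots\wedge\frac{\partial}{\partial u_n}$ glue to a section $s_p$ of $-K_X+(d-n-2)H$. This gives (1).

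Let $p$ be admissible. The form $f:=R_X(\,\cdot\,,p)$ cuts out the cone over $\overline X$ with vertex $\Lambda$ and has degree $d=\deg\overline X$, so it is the reduced equation. For general $w$, the function $A(w)$ is the local expression of $\partial_wf|_X$, and $B(w)$ is a local equation of $\Ram(\pi_{\Lambda',X})$. Comparing \eqref{eq:AB} with \eqref{eq:mumford} gives (2).

If $R_{C_x}(p) \neq 0$, then $p$ is admissible, and $F_x(p) \neq 0$ by (2) and \eqref{eq:support}. Since $R_{C_x}$ is irreducible, the Nullstellensatz gives $F_x=cR_{C_x}^{\,m}$ with $c \neq 0$. Comparing degrees, we get $m \deg C_x=d-1$. Thus $m=\mu_x$ by \eqref{eq:mu}, which is (3).
\end{proof}

\section{Very ampleness of $|V_{\out}|$ and $S_{\out}$}\label{sec:proof}

\subsection{Lines of vertices}

\begin{lemma}\label{lem:line}
Let $L$ be a line through $x \in X$. If $L \subseteq \Vtx(C_x)$, then $L$ is contracted.
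\end{lemma}

\begin{proof}
Let $\pi_L$ be the projection from $L$, and $Y \subseteq \nP^{r-2}$ be the closure of $\pi_L(X \setminus L)$. Since $x \in L \subseteq \Vtx(C_x)$, the variety $C_x$ is the cone over $Y$ with vertex $L$. Thus $\dim Y=n-1$. As $Y$ is non-degenerate of codimension $e-1 \geq 1$, we have $\deg Y \geq 2$.

Suppose that $L \not\subseteq X$. Let $\Gamma$ be the intersection of $X$ with $n-1$ general hyperplanes containing $L$. Then $\pi_L(\Gamma \setminus L)$ consists of $\deg Y \geq 2$ points, so $\Gamma$ is reducible. On the other hand, each of the successive hyperplane sections is smooth of the expected dimension. Away from $L$ this is Bertini's theorem. At each of the finitely many points $z \in X \cap L$, it holds because the differentials of the linear forms vanishing on $L$ span a subspace of $T_z^*X$ of dimension at least $n-1$. An ample divisor on a smooth connected projective variety of dimension at least two is connected \cite[III.7.9]{H}. So $\Gamma$ is smooth and connected, hence irreducible, a contradiction.

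Thus $L \subseteq X$. Each $y \in L$ is a vertex of $C_x \supseteq X$, so $C_y \subseteq C_x$. Choose a center $\Lambda$ disjoint from $C_x$. By \eqref{eq:support}, the divisor $D_{\out}(\pi_{\Lambda,X})$ is disjoint from $L$, and so $D_{\out}.L=0$.
\end{proof}

\subsection{Moving the vertex}
Fix a projective tangent line $L$ to $X$ at $x$. Take a holomorphic arc $x(t)=[\xi(t)]$ in $X$ with $x(0)=x$ such that $\xi:=\xi(0)$ and $v:=\xi'(0)$ span $\widehat L$. Put
$$
F:=F_x \qquad\text{and}\qquad \dot F:=\frac{d}{dt}\Big|_{t=0}F_{x(t)}.
$$
Thus $F(p)$ is the value of $s_p$ at $x$, and $\dot F(p)$ is its derivative in the direction of $L$. The point $x(t)$ is a vertex of $C_{x(t)}$. By Lemma \ref{lem:vertex} and Proposition \ref{prop:chow} (3), we have $\partial_{\xi(t)}F_{x(t)}=0$ for all $t$. Evaluating and differentiating at $t=0$, we obtain
\begin{equation}\label{eq:key}
\partial_\xi F=0 \qquad\text{and}\qquad \partial_\xi\dot F=-\partial_vF.
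\end{equation}

\begin{lemma}\label{lem:indep}
If $L$ is not contracted, then $F$ and $\dot F$ are linearly independent.
\end{lemma}

\begin{proof}
Recall that $F \neq 0$. If $\dot F=cF$ for some $c \in \nC$, then \eqref{eq:key} gives $\partial_vF=-c\,\partial_\xi F=0$. Hence $\partial_vR_{C_x}=0$, and $[v]$ is a vertex of $C_x$ by Lemma \ref{lem:vertex}. So $L \subseteq \Vtx(C_x)$, and $L$ is contracted by Lemma \ref{lem:line}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
On a contracted line, $\sO_X(D_{\out})$ is trivial, so a section vanishing at one point of the line vanishes on all of it. No section separates two points of such a line, or the direction along it. We may therefore assume that the lines $L$ and $\langle x,y\rangle$ in the theorem are not contracted.

\begin{proof}[Proof of Theorem \ref{thm:main} $(2)$]
By Lemma \ref{lem:indep} and the density of admissible tuples, there are admissible $p$ and $q$ with $F(q)\dot F(p)-F(p)\dot F(q) \neq 0$. The section
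$$
F(q)\,s_p-F(p)\,s_q \in V_{\out}
$$
vanishes at $x$ and has nonzero derivative in the direction of $L$.

For the points $x$ and $y$, Lemma \ref{lem:line} shows that $y \notin \Vtx(C_x)$, so $C_x \neq C_y$. Their Chow forms are irreducible, and they are not proportional by \eqref{eq:recover}. Hence there is a tuple $p$ with $F_x(p)=0$ and $F_y(p) \neq 0$. It is admissible, and $s_p$ separates $x$ from $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(1)$]
Suppose first that $x \notin \sC(X)$. Then $\mu_x=1$, so $F$ is irreducible. The polynomials $F$ and $\dot F$ are independent and homogeneous of the same degree, so $F$ does not divide $\dot F$. Since $X$ is non-degenerate and $C_x \neq \nP^r$, we can pick a point $y \in X$ outside the linear space $\Vtx(C_x)$. Then $C_y \neq C_x$, so $F$ does not divide $F_y$ either. Hence there is a tuple $p$ with
$$
F(p)=0, \qquad \dot F(p) \neq 0, \qquad F_y(p) \neq 0.
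$$
The last condition makes $p$ admissible, and the first two say that $s_p$ separates $L$ at $x$.

Suppose now that $x \in \sC(X)$. Then $\mu_x \geq 2$, so $\partial_vF$ vanishes wherever $F$ does. Fix $z \in \widehat X$ and $p_2,\dots,p_{e-1} \in W$, and put
$$
h(\tau):=\dot F(z+\tau\xi,p_2,\dots,p_{e-1}).
$$
As $z+\tau\xi \in \widehat C_x$, the polynomial $F$ vanishes at this tuple, and \eqref{eq:key} gives $h'=0$. Moreover $h(0)=0$, because $z \in \widehat C_{x(t)}$ and so $F_{x(t)}(z,p_2,\dots,p_{e-1})=0$ for all $t$. Thus $h=0$. The vectors $z+\tau\xi$ are dense in $\widehat C_x$, so $\dot F(p)=0$ whenever $p_1 \in \widehat C_x$.

If a geometric section vanishes at $x$, then its center meets $C_x$ by \eqref{eq:support}. The section is then a multiple of $s_p$ for a basis $p$ of the center with $p_1 \in \widehat C_x$. Its derivative in the direction of $L$ is therefore zero.
\end{proof}

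Finally, if $X$ is not a Roth variety, then it has no contracted line by Subsection \ref{subsec:roth}. The assertions on tangent directions follow from (1) and (2). Since $V_{\out}$ separates points and tangent directions, $|V_{\out}|$ is very ample, and so is $D_{\out}$. This proves Theorem \ref{thm:main}.

\medskip

We close with the example showing that contracted lines must be excluded in both parts.

\begin{example}\label{ex:scroll}
Let $X \subseteq \nP^4$ be the cubic scroll, that is, the blow-up of $\nP^2$ at a point embedded by $H=2M-E$. Here $M$ is the pullback of a line and $E$ is the exceptional curve. Since $X$ is cut out by quadrics and is not a cone, $\sC(X)=\varnothing$. We have $H.E=1$ and
$$
D_{\out}=-K_X-H=M,
$$
so $E$ is a contracted line. At a point of $E$, no section of $D_{\out}$ separates the direction along $E$. By Theorem \ref{thm:main}, every other tangent direction on $X$ is separated by a geometric section.
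\end{example}

\end{document}
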